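\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Hs}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Hessian equations and numerical stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all equations for the eigenvalues of a $(1,1)$-form which can satisfy a numerical criterion of the kind conjectured by Lejmi-Sz\'ekelyhidi for the J-equation. With no convexity assumption, we show that the solvability of an elliptic equation depends on the background metric only through its K\"ahler class if and only if, up to sign, it is the generalized Monge-Amp\`ere equation of a strictly right-Noetherian polynomial. For any other equation, every non-trivial solution on every compact K\"ahler manifold is destroyed by changing the metric in a small ball. We also show that the G{\aa}rding cones are the only convex cones admitting a theorem of Demailly-P\u{a}un type.
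\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\alpha)$ be a compact connected K\"ahler manifold of dimension $n\geq 2$. The J-equation of Donaldson~\cite{Don99} and X.~Chen~\cite{Chen04} asks for a K\"ahler metric $\omega$ in a given class such that $\Lambda_\omega\alpha=c$. Song-Weinkove~\cite{SW08} characterized its solvability by a pointwise inequality. Lejmi-Sz\'ekelyhidi~\cite{LS15} raised the question of whether this depends on the choice of $\alpha$ in its class, and conjectured that it is equivalent to having
\[ \int_V c\omega^p-p\omega^{p-1}\wedge\alpha>0 \]
for all subvarieties $V\subset M$ of dimension $0<p<n$. The independence of $\alpha$ was shown by Collins-Sz\'ekelyhidi~\cite{CS17}, and the conjecture follows from the work of G.~Chen~\cite{Chen21}, Datar-Pingali~\cite{DP21} and Song~\cite{Song20}.

This conjecture, together with the theorem of Demailly-P\u{a}un~\cite{DP04}, has become the model for a long list of results. Numerical criteria are now known for the inverse $\sigma_k$, Hessian and Hessian quotient equations, and for the deformed Hermitian-Yang-Mills equation with critical or supercritical phase; see \cite{Chen21,DP21,CLT24,CNX26,FLZZ26}. The most general ones, due to Chen-Nie-Xu~\cite{CNX26} and Fu-Li-Zhang-Zhang~\cite{FLZZ26}, concern the right-Noetherian polynomials introduced by Lin~\cite{Lin23}. In this paper we show that the list ends there.

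Call $\Gamma\subset\R^n$ an \emph{elliptic set} if it is open, symmetric under permutations, different from $\emptyset$ and $\R^n$, and satisfies $\Gamma+[0,\infty)^n\subset\Gamma$. We say that $\Gamma$ is \emph{regular} if $\Sigma=\partial\Gamma$ is a smooth hypersurface whose inner normal has positive entries. For a real $(1,1)$-form $\omega$ let $\lambda_\alpha(\omega)$ denote its eigenvalues with respect to $\alpha$. We look for a smooth $\omega$ in a given class in $H^{1,1}(M,\R)$ such that
\begin{equation}\label{eq:main}
\lambda_\alpha(\omega)\in\Sigma \quad\text{at each point of } M.
\end{equation}
Changing the sign of $\omega$ replaces $\Gamma$ by the elliptic set $\Gamma^*=-(\R^n\setminus\overline\Gamma)$.

A monic real polynomial $f(t)=\sum a_kt^k$ of degree $1\leq d\leq n$ has the polarization $F=\sum a_k\binom nk^{-1}\sigma_k$, so that
\[ F(\lambda_\alpha(\omega))\,\alpha^n=\sum_k a_k\,\omega^k\wedge\alpha^{n-k}. \]
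It is \emph{right-Noetherian} if $f,f',\ldots,f^{(d-1)}$ have real roots, and the largest ones satisfy $r(f)\geq r(f')\geq\ldots\geq r(f^{(d-1)})$. It is \emph{strictly} right-Noetherian if in addition $d=1$ or $r(f)>r(f')$. We write
\[ \mathcal C_f=\{\lambda\in\R^n\,:\,\partial_IF(\lambda)>0\text{ for all }I\subset\{1,\ldots,n\}\text{ with }|I|<d\}. \]
For instance $f=t^n-\frac nc t^{n-1}$ gives the J-equation, and for $f=t^k$ the set $\mathcal C_f$ is the G{\aa}rding cone $\Gamma_k$. Our main result is the following.

\begin{thm}\label{thm:main}
For a regular elliptic set $\Gamma\subset\R^n$ exactly one of the following holds.
\begin{enumerate}
\item $\Gamma$ or $\Gamma^*$ equals $\mathcal C_f$ for a strictly right-Noetherian polynomial $f$. In this case, on every compact K\"ahler manifold of dimension $n$, the solvability of Equation~\eqref{eq:main} depends only on the classes $[\alpha]$ and $[\omega]$.
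\item For every compact connected K\"ahler manifold $(M,\alpha)$ of dimension $n$, and every solution $\omega$ of Equation~\eqref{eq:main} which is not a constant multiple of $\alpha$, there is a K\"ahler metric $\alpha'\in[\alpha]$ for which the equation has no solution in $[\omega]$.
\end{enumerate}
In case (2) we can take $\alpha'=\alpha$ outside an arbitrarily small ball, and there is also no solution for any metric sufficiently $C^0$-close to $\alpha'$.
\end{thm}

The exception in (2) is necessary, since a suitable multiple of $\alpha$ is always a solution. We do not assume that the equation is polynomial, or that $\Gamma$ or $\Gamma^*$ is convex. Both properties are forced by the existence of a criterion for solvability in terms of $M$ and the two classes, whether it involves subvarieties, test-configurations or anything else. Among the equations in case (2) are $|\alpha|_\omega^2=c$, the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions~\cite{TW17} when $n\geq3$, and
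\begin{equation}\label{eq:phase}
\sum_j\arctan\lambda_j=\theta,\qquad |\theta|<(n-2)\frac\pi2.
\end{equation}
The last is the deformed Hermitian-Yang-Mills equation in the range of phases left open in \cite{CJY20,FYZ25}. The theorem says nothing about special choices of $\alpha$, such as Ricci-flat metrics.

Many equations are solved only up to an unknown constant, and then the relevant question is which classes contain an admissible form. Let $\mathcal K_\Gamma(\alpha)\subset H^{1,1}(M,\R)$ be the set of classes containing a smooth form $\omega$ with $\lambda_\alpha(\omega)\in\Gamma$ everywhere. For $\Gamma=\Gamma_n$ this is the K\"ahler cone. In the next result $\Sigma$ need not be smooth.

\begin{thm}\label{thm:cones}
For a convex elliptic set $\Gamma\subset\R^n$ the following are equivalent.
\begin{enumerate}
\item On every compact K\"ahler manifold of dimension $n$, $\mathcal K_\Gamma(\alpha)$ depends only on $[\alpha]$.
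\item The same holds on the torus $\C^n/(\Z^n+i\Z^n)$.
\item $\Gamma=\mathcal C_f$ for a right-Noetherian polynomial $f$.
\end{enumerate}
In particular the only convex cones with this property are $\Gamma_1,\ldots,\Gamma_n$.
\end{thm}

So within the general framework of Sz\'ekelyhidi~\cite{Sz18}, only the G{\aa}rding cones can have an analogue of the Demailly-P\u{a}un theorem. Some hypothesis like convexity or regularity is needed in these results, since having at least $k$ positive eigenvalues is a condition which does not involve $\alpha$ at all.

The positive statements in both theorems are deduced from \cite{FLZZ26} and \cite{Sz18} in Section~\ref{sec:proofs}, and our contribution is the converse. In Section~\ref{sec:local} we introduce an obstruction to solvability which can be planted near a point of any manifold. In Section~\ref{sec:rank} we show that if this obstruction is absent, then $\Sigma$ lies in the zero set of a linear combination of the $\sigma_k$. This is analogous to the description of null Lagrangians as rank one affine functions (see Ball~\cite{Ball77}), and it uses laminations as in convex integration~\cite{MS99}. In Section~\ref{sec:branch} we show that such a $\Sigma$ is either right-Noetherian up to sign, or has a three dimensional slice given by Equation~\eqref{eq:phase}. Laminations do not detect the latter case, and we treat it in Section~\ref{sec:torus} by a construction on a complex torus. The idea there of producing a corner from the Legendre transform of a slightly non-convex function comes from the singular special Lagrangian potentials of Mooney-Savin~\cite{MS24}; see also \cite{NV10,WY13}.

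\section{Local obstructions}\label{sec:local}
Let $\mathcal H$ be the set of $n\times n$ matrices $A=P+iQ$ with $P,Q$ Hermitian and $P>0$, and let $\lambda(A)$ denote the eigenvalues of $P^{-1}Q$. In local coordinates $\alpha+i\omega$ is such a matrix. For a real or complex function $\Phi$ we write $\Hs\Phi=(\Phi_{j\bar k})$.

Any elliptic set satisfies $\overline\Gamma+(0,\infty)^n\subset\Gamma$. So, with $\one=(1,\ldots,1)$, there is a continuous function $\rho$ defined by $\lambda-\rho(\lambda)\one\in\Sigma$. We have $\Gamma=\{\rho>0\}$, and $\Sigma$ is homeomorphic to $\R^n/\R\one$. We write $\rho(A)=\rho(\lambda(A))$, which is non-decreasing in $Q$.

For the rest of this section $\Gamma$ is regular. Then $\rho$ is smooth on $\mathcal H$ (see \cite{Ball84}), and its derivative with respect to $Q$ is positive definite. Let
\[ \mathcal U=\{A\in\mathcal H\,:\,\text{for each }\xi\neq0\text{ there is }t>0\text{ with }\rho(A+it\xi\xi^*)>0\}. \]
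This is the $\mathcal C$-subsolution condition of \cite{Sz18}. The set $\mathcal U$ is open, it contains $\{\rho\geq0\}$, and it is preserved by increasing $Q$. On a compact subset of $\mathcal U$ a single $t$ works for all unit vectors $\xi$.

A \emph{lower Hessian} of a continuous real function $\phi$ is a bounded function $N$, with values in Hermitian matrices, with the following property. Near each point $z$ there is a smooth function $\phi_z\leq\phi$ with $\phi_z(z)=\phi(z)$ and $\Hs\phi_z(z)=N(z)$. We require no regularity of $N$. Lower Hessians can be added, and for a maximum of two functions we can use at each point the lower Hessian of one which attains the maximum.

\begin{defn}\label{defn:defect}
A matrix $A\in\mathcal H$ with $\rho(A)=0$ is \emph{defective} for $\Gamma$ if there are a non-empty bounded open set $\Omega\subset\C^n$, a real function $\psi\in C_c^\infty(\Omega)$, and a continuous function $\phi$ on $\C^n$ with a lower Hessian $N$, such that $\phi$ and $N$ vanish outside $\Omega$, and on $\Omega$ the matrices $A+\Hs\psi+iN$ lie in a compact subset of $\{\rho>0\}\subset\mathcal H$.
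\end{defn}

By a linear change of coordinates this depends only on $\lambda(A)$, so we can speak of defective points of $\Sigma$. They form an open subset of $\Sigma$, since the same data work for nearby matrices. We will write $u_k(z)=k^{-2}u(kz)$ for rescaled functions.

\begin{lem}\label{lem:spread}
Let $\omega$ be a smooth real $(1,1)$-form on a compact connected K\"ahler manifold $(M,\alpha)$, and let $\phi$ have a lower Hessian $N$. Suppose that $\rho(\alpha+i(\omega+N))$ is non-negative, and has a positive lower bound on some non-empty open set $V$. After adding a smooth function to $\phi$, it has a positive lower bound on all of $M$.
\end{lem}
\begin{proof}
Choose a smooth function $h$ whose critical points all lie in $V$, and add $se^{\Lambda h}$ to $\phi$. The derivative of $\rho$ at $s=0$ is
\[ \Lambda e^{\Lambda h}\,G^{j\bar k}(\Lambda h_jh_{\bar k}+h_{j\bar k}), \]
where $G$ is bounded and uniformly positive definite. For large $\Lambda$ this has a positive lower bound outside $V$. Now take $s>0$ small.
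\end{proof}

\begin{prop}\label{prop:obstruct}
Suppose that $\omega$ solves Equation~\eqref{eq:main}, and that $\lambda_\alpha(\omega)$ is defective at a point $x\in M$. Then there is a K\"ahler metric $\alpha'\in[\alpha]$, equal to $\alpha$ outside a given neighborhood of $x$, such that there is no solution in $[\omega]$ for $\alpha'$, or for any metric sufficiently $C^0$-close to it.
\end{prop}
\begin{proof}
In coordinates centered at $x$, take the data of Definition~\ref{defn:defect} for $A=(\alpha+i\omega)(x)$, and let $\alpha'=\alpha+\ddb\psi_k$. On $k^{-1}\Omega$ the matrix $\alpha'+i(\omega+N(kz))$ is within $O(k^{-1})$ of a fixed compact subset of $\{\rho>0\}$, and elsewhere it equals $\alpha+i\omega$. For large $k$ it follows that $\alpha'$ is K\"ahler, and Lemma~\ref{lem:spread} applied to $\phi_k$ gives a function $\phi'$ with a lower Hessian $N'$ such that
\[ \rho(\alpha'+i(\omega+N'))\geq\delta>0\quad\text{on }M. \]
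This persists, with $\delta/2$, under $C^0$-small changes of $\alpha'$. If $u$ is smooth, then $N'\leq\Hs u$ at a maximum point of $\phi'-u$. At this point $\rho>0$ for $\omega+\ddb u$, so this form is not a solution.
\end{proof}

We will find defective matrices using functions which are periodic with respect to a lattice in $\C^n$.

\begin{lem}\label{lem:localize}
Let $\rho(A)=0$, and let $\Phi^0=\psi+i\phi^0$ be a smooth periodic function such that $A+s\Hs\Phi^0\in\mathcal U$ everywhere, for all $s\in[0,1]$. Suppose that there is a periodic function $\phi$ with a lower Hessian $N$ such that $\rho(A+\Hs\psi+iN)\geq\delta>0$. Then $A$ is defective.
\end{lem}
\begin{proof}
Let $K\subset\mathcal U$ be a compact neighborhood of the set of all values of $A+s\Hs\Phi^0$, and let $K'\subset\{\rho>0\}$ be a compact neighborhood of the closure of the set of values of $A+\Hs\psi+iN$. Choose $t>0$, and then $s_0>0$, so that
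\begin{equation}\label{eq:ts}
\rho(B+it\xi\xi^*-is_0\Id)>0,\qquad \rho(B'-is_0\Id)>0
\end{equation}
for all $B\in K$, $B'\in K'$ and $|\xi|=1$. If $\epsilon\in(0,\frac12)$ is small, there is a smooth convex function $g$ on $[0,1]$ with $-s_0\leq g'<0$, $g(1)=0$, and $g''\geq4t$ on $[(1-\epsilon)^2,1]$. Let $\Omega$ be the open unit ball, and let $v=g(|z|^2)$ on $\Omega$ and $v=0$ elsewhere. Then $v\geq0$ and $\Hs v\geq-s_0\Id$ on $\Omega$. For $1-\epsilon\leq|z|<1$ we have $\Hs v\geq t\xi\xi^*-s_0\Id$ for a unit vector $\xi=\xi(z)$.

Choose $\chi\in C_c^\infty(\Omega)$ with values in $[0,1]$, equal to $1$ for $|z|\leq1-\epsilon/2$. Choose a smooth $\vartheta$ equal to $1$ for $|z|\leq1-\epsilon$ and to $-1$ for $|z|\geq1-\epsilon/2$. With $C>\sup|\phi|+\sup|\phi^0|$, define
\[ \tilde\psi=\chi\psi_k,\qquad\tilde\phi=\max\{\phi_k+Ck^{-2}\vartheta,\ \chi\phi^0_k\}. \]
The first entry is the larger one for $|z|\leq1-\epsilon$, and the second for $|z|\geq1-\epsilon/2$. Let $\tilde N$ be the resulting lower Hessian of $\tilde\phi$, and let $k$ be large. Where we use the first entry, $A+\Hs\tilde\psi+i\tilde N$ lies in $K'$. Where we use the second, we have $|z|>1-\epsilon$ and this matrix equals $A+\chi\cdot(\Hs\Phi^0)(kz)+O(k^{-1})$, which lies in $K$. By \eqref{eq:ts}, the functions $\tilde\psi$ and $\tilde\phi+v$ satisfy the requirement of Definition~\ref{defn:defect} on $\Omega$. Near any point outside $\Omega$ we have $\tilde\phi+v\geq0$, with equality at the point, so there we can take the lower Hessian to be zero.
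\end{proof}

\begin{lem}\label{lem:propagate}
Let $A\in\mathcal H$ with $\rho(A)=0$.
\begin{enumerate}
\item Let $B=\zeta\xi\xi^*$ with $\zeta\in\C$, and suppose that $A+\tau B\in\mathcal H$ and $\rho(A+\tau B)=0$ for $\tau\in[-\tau_0,1]$, where $\tau_0>0$. If $A+B$ is defective, then so is $A$.
\item Suppose that the slice $\Gamma'=\{\mu\in\R^3:(\mu,\lambda_4,\ldots,\lambda_n)\in\Gamma\}$ is non-empty and proper. If $\mu\in\partial\Gamma'$ is defective for $\Gamma'$, then $(\mu,\lambda_4,\ldots,\lambda_n)$ is defective for $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we can assume that $\xi=e_1$, and we use the lattice $\Z^n+i\Z^n$. Choose a smooth $1$-periodic function $\tau(x)$ with mean zero and values in $[-\tau_0,1]$, equal to $1$ near $x=0$. There is a periodic $\Phi^1$ with $\Hs\Phi^1=\tau(\Re z_1)B$. Let $\psi',\phi'$ be as in Definition~\ref{defn:defect} for $A+B$, supported in the unit ball. For large $k$, extend $\psi'_k,\phi'_k$ periodically and let
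\[ \psi=\Re\Phi^1+\psi'_k,\qquad\phi=\Im\Phi^1+\phi'_k. \]
Then $\rho(A+\Hs\psi+iN)\geq0$, with a positive lower bound on an open set. By Lemma~\ref{lem:spread} on the torus we can modify $\phi$ to get a positive lower bound everywhere.

To apply Lemma~\ref{lem:localize} it remains to find $\phi^0$. Let $u$ be the periodic extension of $4\Lambda k^{-2}\chi(z)\log(k^{-2}+|z|^2)$, for a fixed cutoff function $\chi$ equal to $1$ near $0$. Then $\Hs u\geq\Lambda\,\Id$ for $|z|\leq k^{-1}$, and $\Hs u\geq-C\Lambda k^{-2}\Id$ everywhere. Let $\phi^0=\Im\Phi^1+u$. Off the support of $\psi'_k$ we have
\[ A+s\Hs\Phi^0=A+s\tau B+is\Hs u, \]
which is in $\mathcal U$ for large $k$. On the support of $\psi'_k$ we have
\[ A+s\Hs\Phi^0=(A+sB)+s(\Hs\psi'_k+i\Hs u), \]
and this is in $\mathcal H$ by convexity. We fix $\Lambda$ beforehand so that $\Lambda\,\Id\geq\mu\Hs\psi'$ for every eigenvalue $\mu$ of each $A+sB$. By the min-max principle the ordered eigenvalues of $A+s\Hs\Phi^0$ are then at least those of $A+sB$. So $\rho\geq0$, and again we are in $\mathcal U$.

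For (2) take $A$ diagonal and $\Phi^1=0$, and let $\psi',\phi',u$ depend only on $z_1,z_2,z_3$. The same proof applies, with the min-max principle used on the first $3\times3$ block.
\end{proof}

\section{Rank one variations}\label{sec:rank}
In this section we show that in the absence of defective points the equation must be polynomial. Given $A\in\mathcal H$ with $\rho(A)=0$ and a vector $\xi\neq0$, write
\[ A(m,a)=A+(m+ia)\xi\xi^*,\qquad m,a\in\R. \]
Call $\xi$ \emph{generic} for $A$ if no eigenvector of $P^{-1}Q$ lies in $\ker\xi^*$. This property is shared by all $A(m,a)\in\mathcal H$, and it implies that the eigenvalues are distinct and strictly increasing in $a$. If $\xi$ is generic, or if $\Gamma$ is regular, then for small $m$ there is a continuous function $g(m)$ with $g(0)=0$ such that $\rho(A(m,a))$ has the sign of $a-g(m)$. We say that $\Gamma$ is \emph{linear at} $(A,\xi)$ if $g$ is linear near $0$.

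If $g$ is not linear near $0$, then there are arbitrarily small $m_-<0<m_+$ with $g(m_-)/m_-\neq g(m_+)/m_+$. Smoothing a function which takes these two values, we find arbitrarily small smooth $1$-periodic functions $m(x)$ such that
\begin{equation}\label{eq:jensen}
\int_0^1m(x)\,dx=0,\qquad\bar g=\int_0^1g(m(x))\,dx\neq0.
\end{equation}

For regular $\Gamma$, call $\lambda\in\Sigma$ \emph{rigid} if $\lambda$ is not defective for $\Gamma$ and $-\lambda$ is not defective for $\Gamma^*$. The rigid points form a closed set. We call $\lambda$ \emph{scalar} if it is a multiple of $\one$.

\begin{prop}\label{prop:rigid}
Let $\Gamma$ be regular. If $\lambda(A)$ is rigid, then $\Gamma$ is linear at $(A,\xi)$ for all $\xi\neq0$. If one non-scalar point of $\Sigma$ is rigid, then all of them are.
\end{prop}
\begin{proof}
Suppose that $\Gamma$ is not linear at $(A,\xi)$, where we can assume $\xi=e_1$. Take $m(x)$ as in \eqref{eq:jensen}, with $x=\Re z_1$. There is a periodic function $\Phi^0$ such that
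\[ A+\Hs\Phi^0=A\big(m(x),\,g(m(x))-\bar g\big). \]
If $\bar g<0$, then $\rho>0$ on these matrices. Since they are close to $A\in\mathcal U$, Lemma~\ref{lem:localize} with $\phi=\phi^0$ shows that $A$ is defective. If $\bar g>0$, the same argument applies to $P-iQ$ and $\Gamma^*$. This proves the first claim.

Now let $\lambda$ be rigid with $\lambda_j\neq\lambda_k$, and consider the curve in $\Sigma$ through $\lambda$ along which only $\lambda_j,\lambda_k$ vary. Let $A=\Id+i\operatorname{diag}(\lambda)$ and $\xi=e_j+e_k$. For small $m$ the matrices $A(m,g(m))$ form a line segment, so they are rigid by Lemma~\ref{lem:propagate}(1). Their $j^{\mathrm{th}}$ and $k^{\mathrm{th}}$ eigenvalues have velocity $(g'(0)-\lambda_j,g'(0)-\lambda_k)\neq0$, so they cover a neighborhood of $\lambda$ in the curve. Since rigidity is also closed, it propagates along the curve for as long as $\lambda_j\neq\lambda_k$.

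If $\lambda$ is non-scalar, the graph on $\{1,\ldots,n\}$ with an edge $jk$ whenever $\lambda_j\neq\lambda_k$ is connected. Fix a spanning tree, and let $\lambda'\in\Sigma$ be close to $\lambda$. Remove the leaves one at a time, each time moving along the curve of the leaf $j$ and its neighbor until the $j^{\mathrm{th}}$ entry equals $\lambda_j'$. At the end $n-1$ entries agree with those of $\lambda'$, and so the last one does too. Thus the rigid points are open and closed among the non-scalar points of $\Sigma$. These form a connected set if $n\geq3$, and two arcs exchanged by symmetry if $n=2$.
\end{proof}

Let us call an elliptic set \emph{polynomial} if $\Sigma\subset\{F=0\}$ for some non-zero $F=\sum_{k=0}^nc_k\sigma_k$. Let $W=\{\lambda_1<\ldots<\lambda_n\}$. The map $\lambda\mapsto p(t)=\prod(t-\lambda_j)$ is a diffeomorphism from $W$ to an open subset of the affine space of monic polynomials, and in these coordinates such an $F$ is just an affine function. Note that $\Sigma\cap W$ is connected, being homeomorphic to $W/\R\one$.

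\begin{prop}\label{prop:flat}
Let $\Gamma$ be an elliptic set, not necessarily regular, which is linear at $(A,\xi)$ whenever $\rho(A)=0$ and $\xi$ is generic. Then $\Gamma$ is polynomial.
\end{prop}
\begin{proof}
Let $\lambda\in\Sigma\cap W$ and $A=\Id+i\operatorname{diag}(\lambda)$, and suppose that all $\xi_j\neq0$. The hypothesis applies at each point of the graph of $g$, and $\Sigma$ is closed. It follows that the set $\{(m,a):\rho(A(m,a))=0\}$ is exactly a line through the origin, over the whole range $1+m|\xi|^2>0$. Write $p_j=p/(t-\lambda_j)$. The monic characteristic polynomial of $A(m,a)$ is
\begin{equation}\label{eq:charpoly}
p+\frac1{1+m|\xi|^2}\sum_j|\xi_j|^2(m\lambda_j-a)\,p_j .
\end{equation}
Hence if a polynomial $\tilde p$ of this form lies in $\Sigma$, then so does the segment from $p$ to $\tilde p$.

Fix $p^0\in\Sigma\cap W$, with roots $\lambda^0_j$, and let $e=-dp^0/dt$. Near $p^0$, moving in the direction $e$ strictly increases all the roots. So $\Sigma$ is locally the graph, in the direction $e$, of a continuous function $h$. Let $v$ be a polynomial of degree less than $n$ such that $v(\lambda^0_j)/e(\lambda^0_j)$ is strictly increasing in $j$. Such $v$ form a non-empty open set.

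Suppose that $p,\tilde p\in\Sigma$ are close to $p^0$ and $\tilde p-p=\tau v+se$ with $\tau\neq0$. Write $\tilde p-p=\sum b_jp_j$ and $e=\sum e_jp_j$. Then all $e_j<0$, and $b_j/e_j=\tau v(\lambda_j)/e(\lambda_j)+s$ is strictly monotone in $j$. So there is a function $\ell(t)=m_0t-a_0$, with $m_0=\pm1$, such that $\ell(\lambda_j)$ and $b_j$ have the same sign for each $j$, zero included. We can arrange that the non-zero values $\ell(\lambda_j)$ are bounded away from zero. We can then write $b_j=|\xi_j|^2\ell(\lambda_j)$ with all $\xi_j$ small and non-zero, and $\tilde p$ is given by \eqref{eq:charpoly} with $(m,a)=(m_0,a_0)/(1-m_0|\xi|^2)$. Therefore the segment from $p$ to $\tilde p$ lies in $\Sigma$.

This shows that near $p^0$ we have $\partial_v^2h=0$, in the sense of distributions, for an open set of directions $v$. So $h$ is affine. The connected set $\Sigma\cap W$ therefore lies in a single hyperplane $\{F=0\}$, and by symmetry and continuity $F$ vanishes on $\Sigma$.
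\end{proof}

\section{Branches of polynomial equations}\label{sec:branch}
We now classify the polynomial elliptic sets. Suppose that $\Sigma\subset\{F=0\}$. Since $\nabla F\neq0$ on $W$, the connected topological hypersurface $\Sigma\cap W$ is open in the smooth hypersurface $\{F=0\}\cap W$. So we can choose the sign of $F$ such that $F>0$ on $\Gamma$ near each point of $\Sigma$ with distinct entries. If $\Gamma$ is regular, then all $\partial_jF>0$ at such points.

By a \emph{line} we will mean a line parallel to a coordinate axis. The next lemma is close to Fang-Ma's treatment of G{\aa}rding polynomials~\cite{FM26}, and we give a direct proof.

\begin{lem}\label{lem:top}
Suppose that $\Gamma$ is polynomial and contains no line. Then $F$ is a positive multiple of the polarization of a right-Noetherian polynomial $f$, and $\Gamma=\mathcal C_f$. If $\Gamma$ is regular, then $f$ is strictly right-Noetherian.
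\end{lem}
\begin{proof}
Let $\Gamma'\subset\R^{n-1}$ be the projection of $\Gamma$. For $\mu\in\Gamma'$ the number $s(\mu)=\inf\{s:(\mu,s)\in\Gamma\}$ is finite, and $(\mu,s(\mu))\in\Sigma$. The set where $s(\mu)=\mu_j$ is nowhere dense, since $\Sigma$ is closed and contains no segment parallel to $\one$. So for a dense set of $\mu$ the point $(\mu,s(\mu))$ has distinct entries. As $F$ is affine in each variable, for these $\mu$ we have $F(\mu,s)>0$ for all $s>s(\mu)$. Thus $F\geq0$ on $\Gamma$.

For $\lambda\in\Gamma$, the coefficient of $s^{|I|}$ in $F(\lambda+s\sum_{j\in I}e_j)$ is $\partial_IF(\lambda)$, so this is also non-negative. For $|I|\leq d=\deg F$ the polynomial $\partial_IF$ is non-zero and harmonic, so it is positive on $\Gamma$. After scaling, $f(t)=F(t\one)$ is monic and $\Gamma\subset\mathcal C_f$. Now $\Gamma$ is a component of $\{F>0\}$, while $\mathcal C_f$ is connected since it is preserved by adding $[0,\infty)^n$. Hence $\Gamma=\mathcal C_f$, and $r(f)\one\in\Sigma$.

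Suppose that $d\geq2$, and let $G=\partial_nF$, a positive multiple of the polarization of $f'$ in $n-1$ variables. We have $G>0$ on $\Gamma'$, and we claim that $G=0$ on $\partial\Gamma'$. If $G(\mu)>0$ at $\mu\in\partial\Gamma'$, then $F>0$ on $V\times[s,\infty)$ for a small ball $V$ around $\mu$ and large $s$. This connected set meets $\Gamma$, so it is contained in $\Gamma$, which contradicts $\mu\notin\Gamma'$. So $\Gamma'$ is an elliptic set which is a component of $\{G>0\}$. In particular $r(f')\one\in\partial\Gamma'$ and $r(f')\leq r(f)$. Repeating this argument shows that $f$ is right-Noetherian.

Finally suppose that $\Gamma$ is regular, and $f'(r)=0$ at $r=r(f)$. The lowest order term of $F(r\one+v)$ is then a positive multiple of $\sigma_k(v)$ for some $k\geq2$. The tangent half-space of $\Gamma$ at $r\one$ is $\{\sigma_1>0\}$, so $\sigma_k\geq0$ on this half-space. This fails for $v=(k,\ldots,k,-1,0,\ldots,0)$, with $k-1$ entries equal to $k$.
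\end{proof}

Call a regular polynomial set $\Gamma$ \emph{intermediate} if both $\Gamma$ and $\Gamma^*$ contain a line. This requires $n\geq3$, since in $\R^2$ a horizontal line in $\Gamma$ would meet a vertical line in its complement. Write $\Theta(\lambda)=\sum\arctan\lambda_j$.

\begin{lem}\label{lem:middle}
If $\Gamma$ is intermediate, then there are $\lambda_4,\ldots,\lambda_n$ such that the slice $\{\mu\in\R^3:(\mu,\lambda_4,\ldots,\lambda_n)\in\Gamma\}$ is equal to $\{\mu:\Theta(a\mu+b\one)>\theta\}$, for some $a>0$, $b\in\R$ and $|\theta|<\pi/2$.
\end{lem}
\begin{proof}
Each slice $\Gamma^t=\{\mu\in\R^{n-1}:(\mu,t)\in\Gamma\}$ is non-empty and proper, so it is a regular elliptic set. It is also polynomial. Indeed, if $F(\cdot,t)$ vanished identically, then $F$ would be a multiple of $\prod(\lambda_j-t)$, contradicting regularity.

Suppose first that $n=3$. We have
\[ \partial_1F\,\partial_2F-F\,\partial_1\partial_2F=d_0+d_1\lambda_3+d_2\lambda_3^2, \]
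where $d_0=c_1^2-c_0c_2$, $d_1=c_1c_2-c_0c_3$ and $d_2=c_2^2-c_1c_3$. Every real number occurs as $\lambda_3$ at a point of $\Sigma$ with distinct entries, so this quadratic is positive on $\R$. We also have the identities
\[ c_1d_2-c_2d_1+c_3d_0=0,\qquad c_0d_2-c_1d_1+c_2d_0=0. \]
If $d_2=0$, then $d_1=0$ and $c_2=c_3=0$, so $\Gamma$ is the half-space $\{\sigma_1>\text{const}\}$, which contains no line. Otherwise, after a substitution $\lambda\mapsto a\lambda+b\one$ with $a>0$, we have $d_1=0$ and $d_0=d_2$. Then
\[ F=c_0(1-\sigma_2)+c_1(\sigma_1-\sigma_3)=c_0\Re\prod(1+i\lambda_j)+c_1\Im\prod(1+i\lambda_j). \]
So $\Theta$ equals a constant $\theta$ on the connected set $\Sigma$, and $\Gamma=\{\Theta>\theta\}$. This set is intermediate precisely when $|\theta|<\pi/2$.

For $n\geq4$ it is enough, by induction, to show that some $\Gamma^t$ is intermediate. Suppose that none is. The slices increase with $t$. Some of them contain a line, and some do not, because they have a line in their complement. So there is a $t_0$ such that $\Gamma^t$ contains no line for $t<t_0$, while $(\Gamma^t)^*$ contains no line for $t>t_0$.

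Fix $t<t_0$. If $\partial\Gamma^t$ were contained in $(-\infty,t_0]^{n-1}$, then $\Gamma^t$ would contain the complement of this set, and hence a line. So the open subset of $\Sigma$ where $\lambda_n<t_0<\lambda_{n-1}$ is non-empty. At a point of this subset with distinct entries, apply Lemma~\ref{lem:top} to the slice with $\lambda_n$ fixed, and to the reflection of the slice with $\lambda_{n-1}$ fixed. The first gives $\partial_1\partial_2F/\partial_1F\geq0$, and the second gives the opposite inequality. So the polynomial $\partial_1\partial_2F$, which does not involve $\lambda_1$, vanishes on an open subset of $\Sigma$. By regularity it vanishes identically. Then $F$ has degree one and $\Gamma$ contains no line, a contradiction.
\end{proof}

\section{Complex tori of dimension three}\label{sec:torus}
The remaining case is covered by the following result.

\begin{prop}\label{prop:core}
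Let $\Gamma=\{\Theta>\theta\}\subset\R^3$ with $|\theta|<\pi/2$. Then $\Sigma$ has a non-scalar defective point.
\end{prop}

Write $\Theta(A)=\Theta(\lambda(A))$, and let $\theta_1\leq\theta_2\leq\theta_3$ be the angles $\arctan\lambda_j$. Since $A$ is congruent to $\operatorname{diag}(e^{i\theta_j})$, the number $\Theta(A)$ is an argument of $\det A$, and the eigenvalues of $(A^*)^{-1}A$ are $e^{2i\theta_j}$. The angles of the restriction of $A$ to a plane interlace those of $A$. As $t\to\infty$ we have $\Theta(A+it\xi\xi^*)\to\frac\pi2+\Theta(A|_{\ker\xi^*})$, and so
\begin{equation}\label{eq:Ucond}
\theta_1+\theta_2>\theta-\frac\pi2\quad\text{implies}\quad A\in\mathcal U.
\end{equation}
We will use functions of $(x_1,x_2,t)=z+\bar z\in\R^3$, for which $\Hs$ is the real Hessian. Set
\[ \gamma=\frac\theta2-\frac\pi4\in\left(-\frac\pi2,0\right),\qquad b=e^{i\gamma},\qquad\kappa=\cos\gamma>0. \]
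The angles of our matrices will be close to $(\gamma,\gamma,\frac\pi2)$. We first construct a smooth periodic configuration whose phase is greater than $\theta$ except on a small set. We then introduce a corner which skips over that set.

\begin{proof}[Proof of Proposition~\ref{prop:core}]
We work with functions of $(x,y)\in\R^2\times\R$, where $y$ will be Legendre dual to $t$. Periodic will mean invariant under $\Z^2\times8\Z$, and we identify subsets with their translates. The symbols $\nabla,\Delta,D^2$ refer to the $x$ variables only. Let $Z=\{|x|\leq\frac1{10}\}$ and $I=[-1,1]$.

\medskip\noindent\emph{Step 1: the leading term.}
Choose the following smooth periodic functions.
\begin{itemize}
\item Functions $\beta_0(y),\beta_1(y)$ of mean zero. We ask that $\beta_0$ takes values in $(-1,1]$, equals $1$ precisely on $I$, and is concave near $I$, and that $\beta_1=y$ near $I$.
\item A function $h_0(x)$ such that $\kappa\Delta h_0$ takes values in $(-1,1]$ and equals $1$ precisely on $Z$, with $D^2h_0=\frac1{2\kappa}\Id$ on $Z$. For this, solve the radial Poisson equation with a compactly supported source of integral zero.
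\item A function $h_1(x)$ equal to $\epsilon x_1x_2$ near $Z$, where $\epsilon>0$, and so small that $|\kappa\beta_1\Delta h_1|<1-|\kappa\Delta h_0|$ wherever $\Delta h_1\neq0$.
\item A function $k(y)\geq C_0(|\beta_0''|+|\beta_1''|)$ vanishing on $I$, where $C_0=1+\sup|h_0|+\sup|h_1|$. Near $I$ we can take $k=-C_0\beta_0''$.
\end{itemize}
Let $L>0$ be the mean of $k$, and let $c''=k$ with $c-\frac12Ly^2$ periodic. Define
\[ w_0=c(y)-\frac{|x|^2}{4\kappa}+\beta_0h_0+\beta_1h_1,\qquad T_0=-\kappa\Delta w_0 . \]
Then $T_0\geq0$ vanishes precisely on $Z\times I$, and it has $y$-mean $1$ for each $x$. The function $w_0$ is affine in $y$ on $\R^2\times I$, and $\det D^2w_0=-\epsilon^2y^2$ on $Z\times I$.

\medskip\noindent\emph{Step 2: the second order term.}
Suppose that $w$ is the sum of $\frac12L'y^2$, a multiple of $|x|^2$ and a periodic function, where $L'>0$. Let $m$ be periodic with $y$-mean $1$ for each $x$. Put $X=w_y$, and define $p$ and $H$ by
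\[ p_y=m,\qquad\int_0^8\Big(p-\frac X{L'}\Big)X_y\,dy=0,\qquad H=\frac{X^2}{2L'}+\int_0^y\Big(p-\frac X{L'}\Big)X_y\,dy. \]
Then $H_y=pX_y$, and both $p-y$ and $H-X^2/2L'$ are periodic. So are
\[ R=D^2H-pD^2X,\qquad E(w,m)=-\cos\theta\,\det D^2w+\sin\gamma\,(m\Delta w-\tr R). \]
Let $E_0=E(w_0,T_0)$. We have $m\Delta w-\tr R=\partial_y(p\Delta w)-\Delta H$. For each $y$, the $x$-means of $\Delta H$, $\Delta w_0$ and $\det D^2w_0$ are $0$, $-1/\kappa$ and $1/4\kappa^2$. Hence the mean of $E_0$ is
\[ \bar E=-\frac{\cos\theta}{4\kappa^2}-\frac{\sin\gamma}\kappa. \]
On $Z\times I$ the functions $p,H,X,R$ associated with $(w_0,T_0)$ are independent of $y$, and $T_0=0$. So there $E_0-\epsilon^2\cos\theta\,y^2$ depends only on $x$.

On $Z\times I$ let
\[ q=\epsilon^2\cos\theta\,\Big(y^2+100|x|^2-\frac12\Big),\qquad K=\{q\leq0\}. \]
Since $\cos\theta>0$, the set $K$ is compact in the interior of $Z\times I$. This is where we use $|\theta|<\pi/2$. Choose a cutoff function $\chi$ with values in $[0,1]$, supported in this interior and equal to $1$ on an open neighborhood $V$ of $K$, such that $\int\chi q<0$. Extend $G=\chi q$ periodically, and let $-\delta<0$ be its mean. Note that $G\geq0$ outside $K$. Define
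\[ w_1=\frac{\bar E|x|^2}{4\kappa}+h_2(x)+\beta_0(y)h_3(x),\qquad T_1=E_0-\kappa\Delta w_1-\delta, \]
with periodic $h_2,h_3$ chosen as follows. Since $E_0-\bar E-\delta-G$ has mean zero, we can solve a Poisson equation for $h_2$ so that $T_1-G$ has $y$-mean zero for each $x$. On $Z\times I$ the difference $T_1-q$ depends only on $x$, so by prescribing $\Delta h_3$ on $Z$ we can arrange that $T_1=q$ there.

For small $\eta>0$ we now fix
\[ w=w_0+\eta w_1+\frac{\eta^2y^2}2,\qquad m=T_0+\eta(T_1-G), \]
so that $L'=L+\eta^2$. By the choice of $k$ we have $X_y\geq\eta^2$, with equality on $\R^2\times I$. We also have $m\geq0$. Indeed $m=\eta(1-\chi)q$ on $Z\times I$, while $T_1-G>0$ near the boundary of this set, and $T_0$ has a positive lower bound elsewhere. Moreover $m=0$ on $V$. The periodic quantities defined above are smooth in $(x,y,\eta)$ up to $\eta=0$. In particular $-\kappa\Delta w-m=O(\eta)$, and
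\begin{equation}\label{eq:second}
\eta(-\kappa\Delta w-m)+\eta^2E(w,m)=\eta^2(\delta+G)+O(\eta^3).
\end{equation}
Here and below the error terms are uniform as $\eta\to0$.

\medskip\noindent\emph{Step 3: the smooth configuration.}
For each $x$ the map $y\mapsto t=X(x,y)$ is a diffeomorphism of $\R$. Define smooth functions of $(x,t)$ by
\[ \psi^\flat(x,X)=H,\qquad\phi^\flat(x,t)=\max_y\,(ty-w(x,y)). \]
Then $\psi^\flat_t=p$ and $\phi^\flat_t=y$. In the frame $V_1,V_2,\partial_t$, where $V_j=\partial_{x_j}+X_{x_j}\partial_t$, the chain rule gives
\begin{equation}\label{eq:hess}
\Hs\psi^\flat=\begin{pmatrix}R&\nabla p\\\nabla p^T&m/X_y\end{pmatrix},\qquad
\Hs\phi^\flat=\begin{pmatrix}-D^2w&0\\0&1/X_y\end{pmatrix}.
\end{equation}
Up to functions which are periodic in $(x,t)$ under $\Z^2\times8L'\Z$, we have
\[ \psi^\flat\equiv\frac{t^2}{2L'},\qquad\phi^\flat\equiv\frac{t^2}{2L'}+\frac{(1-\eta\bar E)|x|^2}{4\kappa}. \]
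Let
\[ \Phi^\flat=(b+i\sigma)\frac{|x|^2}2+\eta^2\psi^\flat+i\eta\phi^\flat+\Lambda\eta^4\frac{t^2}2, \]
where the real number $\sigma=O(\eta^3)$ is chosen below. Since $m\geq0$, on the vector $u_1V_1+u_2V_2+s\partial_t$ the form $\Hs\Re\Phi^\flat$ is at least
\[ \frac\kappa2|u|^2-C\eta^2|u||s|+\Lambda\eta^4(s+\nabla X\cdot u)^2. \]
So it is positive definite for small $\eta$, if we fix a large $\Lambda$ independent of $\eta$.

By \eqref{eq:hess}, $\Hs\Phi^\flat$ has the form
\begin{equation}\label{eq:form}
\begin{gathered}
Y=\begin{pmatrix}B&O(\eta^2)\\O(\eta^2)&\dfrac\eta\varpi\big(i+\eta m+O(\eta^3)\big)\end{pmatrix},\\
B=b\,\Id-i\eta D^2w+\eta^2R+O(\eta^3),
\end{gathered}
\end{equation}
with $0<\varpi\leq C$; here $\varpi=X_y$. For any $Y\in\mathcal H$ of this form,
\[ \frac\varpi\eta\det Y=(i+\eta m)\det B+O(\eta^3). \]
Using $e^{-i\theta}b^2=-i$ we have
\[ e^{-i\theta}\det B=-i-\eta\bar b\Delta w-\eta^2\big(i\bar b\tr R+e^{-i\theta}\det D^2w\big)+O(\eta^3). \]
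So $\frac\varpi\eta e^{-i\theta}\det Y$ has real part $1+O(\eta)$, and its imaginary part is the left hand side of \eqref{eq:second}, up to $O(\eta^3)$. By interlacing, $\Theta(Y)$ is within $\pi/2$ of $\Theta(B)=2\gamma+O(\eta)$, which determines the branch of the argument. We conclude that
\begin{equation}\label{eq:phaseY}
\Theta(Y)=\theta+\eta^2\big(\delta+G(x,y)\big)+O(\eta^3).
\end{equation}

Let $A$ be the Hessian of the quadratic part of $\Phi^\flat$. It arises in the same way from the data $w=\frac12L'y^2-(1-\eta\bar E)|x|^2/4\kappa$ and $m=1$. For these $E=\bar E+O(\eta)$, and the left hand side of \eqref{eq:second} is $O(\eta^3)$. We can therefore choose $\sigma=O(\eta^3)$ so that $\Theta(A)=\theta$. The angles of $A$ are close to $(\gamma,\gamma,\frac\pi2)$, so $\lambda(A)$ is non-scalar.

\medskip\noindent\emph{Step 4: the corner.}
Choose a smooth periodic function $u\geq0$, independent of $\eta$, supported in $V$, with $u>2$ on $K$. Define
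\[ \phi^\sharp(x,t)=\max_y\,\big(ty-w(x,y)-\eta^2u(x,y)\big). \]
This is continuous, and $\phi^\sharp-\phi^\flat$ is periodic. We claim that $\phi^\sharp$ has a lower Hessian such that, using it in place of $\Hs\phi^\flat$ in $\Hs\Phi^\flat$, we obtain matrices $Y$ with
\begin{equation}\label{eq:gain}
\Theta(Y)\geq\theta+\frac12\delta\eta^2.
\end{equation}

Fix $(x,t)$, and let $t=X(x,y_1)$. If $(x,y_1)$ is not in the support of $u$, then $\phi^\sharp=\phi^\flat$ nearby and $G(x,y_1)\geq0$, so \eqref{eq:gain} follows from \eqref{eq:phaseY}.

Otherwise let $y_0$ attain the maximum defining $\phi^\sharp(x,t)$. The function $ty-w$ is strictly concave in $y$, with its maximum at $y_1$. Hence $u>0$ strictly between $y_1$ and $y_0$, and the whole segment from $(x,y_1)$ to $(x,y_0)$ lies in $V$. For $y\in I$ we have $ty-w=\text{const}-\frac12\eta^2(y-y_1)^2$. Comparing with $y=1$, where $u=0$, we get $u(x,y_0)\leq2$. So $(x,y_0)\notin K$, and $G(x,y_0)\geq0$.

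Let $\hat w=w+\eta^2u+\frac12\eta^2(y-y_0)^2$. The second derivative test at $y_0$ shows that $\varpi=\hat w_{yy}(x,y_0)$ lies in $[\eta^2,C\eta^2]$. We can therefore solve $\hat w_y=t$ for $y$ near $y_0$, and the resulting smooth function $ty-\hat w$ touches $\phi^\sharp$ from below at our point. Its Hessian is bounded, for fixed $\eta$. In the frame $\hat V_j=\partial_{x_j}+\hat w_{yx_j}\partial_t$, $\partial_t$, it is block diagonal, with blocks $-D^2w(x,y_0)+O(\eta^2)$ and $1/\varpi$.

Since $\nabla X$ is independent of $y$ on $\R^2\times I$, we have $\hat V_j=V_j+O(\eta^2)\partial_t$. At our point $\psi^\flat_{tt}=0$, because $m=0$ on $V$. So in the new frame $\Hs\psi^\flat$ has bounded off-diagonal entries, lower corner $0$, and upper block
\[ R(x,y_1)+O(\eta^2)=R(x,y_0)+O(\eta). \]
The last equality holds because for $\eta=0$ the matrix $R$ is independent of $y$ on $Z\times I$. As $m(x,y_0)=0$, the matrix $Y$ has the form \eqref{eq:form} at the point $(x,y_0)$. Now \eqref{eq:gain} again follows from \eqref{eq:phaseY}.

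\medskip\noindent\emph{Step 5: localization.}
Let $\psi$, $\phi$ and $\phi^0$ be the periodic parts of $\eta^2\psi^\flat$, $\eta\phi^\sharp$ and $\frac12\eta\phi^\flat$. By \eqref{eq:gain} and Lemma~\ref{lem:localize}, it remains to check that $Y_s=A+s\Hs(\psi+i\phi^0)$ lies in $\mathcal U$ for $s\in[0,1]$. It lies in $\mathcal H$ by convexity, and $Y_s=b\,dx^2+i\eta Q'+\eta^2P'$, where
\[ \begin{aligned}
Q'&=\Big(1-\frac s2\Big)\Big(\frac{dx^2}{2\kappa}+\frac{dt^2}{L'}\Big)+\frac s2\Hs\phi^\flat+O(\eta)\,dx^2,\\
P'&=(1-s)\frac{dt^2}{L'}+s\Hs\psi^\flat+\Lambda\eta^2dt^2 .
\end{aligned} \]
In the frame $V_1,V_2,\partial_t$ all entries of $Q',P'$ are bounded, except for the lower corners. These satisfy $Q'_{tt}\geq1/2L'$ and $0\leq P'_{tt}\leq CQ'_{tt}$. Add multiples of $\partial_t$, of size $O(1/Q'_{tt})$, to the $V_j$ to make them $Q'$-orthogonal to $\partial_t$, and divide $\partial_t$ by $(\eta Q'_{tt})^{1/2}$. In the resulting frame
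\[ Y_s=\begin{pmatrix}B_s&O(\eta^{3/2})\\O(\eta^{3/2})&i+O(\eta)\end{pmatrix},\qquad B_s=b\,\Id+i\eta S+O(\eta^2), \]
where $S$ is bounded. By \eqref{eq:hess} we have $S\geq(1-\frac s2)\frac1{2\kappa}\Id-\frac s2D^2w-O(\eta)$, and so
\[ \kappa\tr S\geq1-\frac s2+\frac s2T_0-O(\eta)\geq\frac12-O(\eta). \]
The largest angle of $Y_s$ is at least the argument of its lower corner, so it is close to $\pi/2$. The matrix $(Y_s^*)^{-1}Y_s$ is close to $\operatorname{diag}(b^2,b^2,-1)$, and $b^2\neq-1$. The product of its two eigenvalues near $b^2$ depends smoothly on the matrix, so it equals $\det((B_s^*)^{-1}B_s)+O(\eta^{3/2})$. Hence
\[ \theta_1+\theta_2=2\gamma+\eta\kappa\tr S+O(\eta^{3/2})>2\gamma=\theta-\frac\pi2 \]
for small $\eta$. By \eqref{eq:Ucond} we have $Y_s\in\mathcal U$, and so $A$ is defective.
\end{proof}

\section{Right-Noetherian equations and the main theorems}\label{sec:proofs}
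We first recall the known positive results. For a monic $f$ of degree $d$, and $n-d\leq q\leq n$, let $f_q(\omega,\alpha)$ be the $(q,q)$-form obtained from $f^{(n-q)}(t)$ by replacing $t^k$ with $\omega^k\wedge\alpha^{q-k}$. Given an auxiliary K\"ahler form $\chi$, consider the inequalities
\begin{equation}\label{eq:mixed}
\int_V\chi^{p-q}\wedge f_q(\omega,\alpha)>0,\qquad n-d\leq q\leq\min\{p,n-1\},
\end{equation}
for all irreducible subvarieties $V\subset M$ of dimension $p$, including $M$ itself. They depend only on the classes, and they do not involve the constant term of $f$. Part (2) of the following is Theorem 1.2 of Fu-Li-Zhang-Zhang~\cite{FLZZ26}. Part (1) is collected in Section 2 of that paper, and is based on \cite{Lin23,FM26}.

\begin{thm}\label{thm:FLZZ}
Let $f$ be right-Noetherian of degree $d$.
\begin{enumerate}
\item The set $\mathcal C_f$ is a convex component of $\{F>0\}$, and it is contained in $r(f^{(d-1)})\one+\Gamma_d$. If $\lambda_\alpha(\omega)\in\mathcal C_f$ everywhere, then \eqref{eq:mixed} holds for any $\chi$.
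\item Suppose that $f$ is strictly right-Noetherian, that $\int_Mf_n(\omega,\alpha)=0$, and that \eqref{eq:mixed} holds for some $\chi$. Then $[\omega]\in\mathcal K_{\mathcal C_{f+\epsilon}}(\alpha)$ for all small $\epsilon>0$.
\end{enumerate}
\end{thm}

When $d=n$ the next result is contained in \cite[Theorem 1.1]{FLZZ26}.

\begin{prop}\label{prop:positive}
Let $\Gamma=\mathcal C_f$ with $f$ strictly right-Noetherian. If Equation~\eqref{eq:main} has a solution in $[\omega]$ for $\alpha$, then it has one for every K\"ahler metric $\alpha'\in[\alpha]$.
\end{prop}
\begin{proof}
For $d=1$ this is a Poisson equation, so let $d\geq2$. Subtracting a multiple of $\alpha$ from $\omega$, we can assume that $r(f^{(d-1)})=0$. For small $\epsilon>0$ the polynomial $f+\epsilon$ is right-Noetherian, and Theorem~\ref{thm:FLZZ}(1) gives $\overline\Gamma\subset\mathcal C_{f+\epsilon}\subset\Gamma_d$. In particular all $\partial_jF>0$ on $\Sigma$, and the existence of a solution implies \eqref{eq:mixed} as well as $\int_Mf_n(\omega,\alpha)=0$.

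For $\lambda\in\Gamma_d$ we have $t\lambda\in\Gamma$ for large $t$, as we see from the leading terms of the $\partial_IF$. By convexity $\Gamma+\Gamma_d\subset\Gamma$, and so $\nabla F\cdot\lambda>0$ on $\Sigma$. It follows that
\[ \tilde f(\lambda)=\sup\{s>0\,:\,\lambda/s\in\Gamma\} \]
is a smooth, symmetric, concave function on $\Gamma_d$, homogeneous of degree one, with positive partial derivatives and with $\Sigma=\{\tilde f=1\}$. It tends to zero at $\partial\Gamma_d$, since $\overline\Gamma\subset\Gamma_d$. For such a function, Sz\'ekelyhidi~\cite[Theorem 2]{Sz18} gives a H\"older estimate for the second derivatives of the potential of any solution of $\tilde f=1$, provided that the class contains a $\mathcal C$-subsolution. This means a form whose eigenvalues $\lambda$ make the set $(\lambda+[0,\infty)^n)\cap\Sigma$ bounded at each point. The estimate is locally uniform in a smooth family of background metrics and subsolutions. Any $\lambda\in\mathcal C_{f+\epsilon}$ has the required property, since $F(\lambda+v)\geq F(\lambda)+\nabla F(\lambda)\cdot v$ for $v\in[0,\infty)^n$.

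We use the continuity method along $\alpha_s=(1-s)\alpha+s\alpha'$. The linearization of $u\mapsto f_n(\omega+\ddb u,\alpha_s)$ at a solution is elliptic and of divergence form, so its image consists of the top degree forms with integral zero. Since $\int_Mf_n(\omega,\alpha_s)=0$, the set of $s$ for which there is a solution is open. For each $s_0$, Theorem~\ref{thm:FLZZ}(2) provides a $\mathcal C$-subsolution for $\alpha_{s_0}$, and it remains one for $s$ near $s_0$. The estimate above and Schauder theory then give closedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about solvability in case (1) is Proposition~\ref{prop:positive}. The two cases are exclusive, since a flat torus has constant solutions which are not multiples of $\alpha$.

Suppose that some non-scalar point of $\Sigma$ is rigid. By Proposition~\ref{prop:rigid} all non-scalar points are rigid, and Proposition~\ref{prop:flat} shows that $\Gamma$ is polynomial. If $\Gamma$ were intermediate, it would have a slice as in Lemma~\ref{lem:middle}. Being defective is invariant under the substitution $\mu\mapsto a\mu+b\one$, which corresponds to replacing $Q$ by $aQ+bP$ and $\phi$ by $a\phi+b\psi$. So Proposition~\ref{prop:core} and Lemma~\ref{lem:propagate}(2) would give a non-scalar defective point of $\Sigma$, a contradiction. Hence $\Gamma$ or $\Gamma^*$ contains no line, and by Lemma~\ref{lem:top} we are in case (1).

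Otherwise no non-scalar point is rigid. Since $\Sigma$ has only one scalar point, a solution $\omega$ which is not a constant multiple of $\alpha$ has non-scalar eigenvalues somewhere. Proposition~\ref{prop:obstruct}, applied either to $\omega$ and $\Gamma$ or to $-\omega$ and $\Gamma^*$, gives case (2) and the final statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Assume (3), and suppose that $\lambda_\alpha(\omega)\in\mathcal C_f$ everywhere. Then \eqref{eq:mixed} holds, and the average $a$ of $F(\lambda_\alpha(\omega))$ is positive. The polynomial $f-a$ is strictly right-Noetherian. By Theorem~\ref{thm:FLZZ}(2), for any K\"ahler metric $\alpha'\in[\alpha]$ the class $[\omega]$ contains a form whose eigenvalues with respect to $\alpha'$ lie in $\mathcal C_{f-a+\epsilon}\subset\mathcal C_f$. So (3) implies (1), and clearly (1) implies (2).

Assume (2). Let $\rho(A)=0$ with $A=P+iQ$, and let $\xi$ be generic. After a linear change of coordinates we have $\xi=e_1$, and we view $P,Q$ as constant forms on the torus. For a small smooth $1$-periodic function $m(x)$ of $x=\Re z_1$ with mean zero, $\alpha_m=P+m(x)\xi\xi^*$ is a K\"ahler metric in the class $[P]$. The Hermitian matrices with eigenvalues in $\Gamma$ form a convex set, so we can average admissible forms over the translations which preserve $x$. It follows that $[Q+a\xi\xi^*]\in\mathcal K_\Gamma(\alpha_m)$ if and only if there is a smooth periodic function of $x$ which has mean $a$ and is greater than $g(m(x))$. Equivalently $a>\int_0^1g(m(x))\,dx$. Comparing with $m=0$, this integral must vanish, and so by \eqref{eq:jensen} the set $\Gamma$ is linear at $(A,\xi)$.

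By Proposition~\ref{prop:flat}, $\Gamma$ is polynomial. If it contained a line, then by symmetry and convexity it would be all of $\R^n$. So Lemma~\ref{lem:top} gives (3).

Finally, $F$ is determined by $\Sigma$ up to a constant factor, since $\Sigma\cap W$ is open in the corresponding hyperplane. If $\Gamma$ is a cone, then $F$ is therefore homogeneous, so $f=t^d$ and $\Gamma=\Gamma_d$.
\end{proof}

\end{document}
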